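\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Flat Mittag-Leffler modules and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\longrightarrow}
\newcommand{\li}{\varinjlim}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\card}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Img}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bazzoni and \v{S}\v{t}ov\'\i\v{c}ek
that countable direct limits of flat Mittag-Leffler modules lie in the double
Ext-orthogonal of the class of these modules. We write down one module by
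generators and relations and obtain the required splitting from the pigeonhole
principle. The same splitting shows that the class is precovering only over
right perfect rings, and that over a countable ring its right orthogonal
consists of the cotorsion modules.
\end{abstract}

\maketitle

\section*{Introduction}

Mittag-Leffler modules go back to the work of Raynaud and Gruson~\cite{RG} on
the descent of projectivity. Drinfeld~\cite{Dr} proposed the class $\D$ of flat
Mittag-Leffler modules as a substitute for the projective modules in the theory
of infinite-dimensional vector bundles, which raised the question whether $\D$
provides precovers.

The answer is negative for abelian groups~\cite[\S5]{EGPT}. Bazzoni and
\v{S}\v{t}ov\'\i\v{c}ek \cite[Theorem 6]{BS}, removing a set-theoretic
hypothesis from~\cite{SarT}, proved that over any ring ${}^\perp(\D^\perp)$
contains the direct limit $F$ of every countable chain in $\D$. For a countable
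ring they deduced that $\D^\perp$ is the class of cotorsion modules, and that
$\D$ is precovering only if the ring is right perfect. The first consequence
was extended to further rings by Cort\'es-Izurdiaga~\cite{CI}, and the second
to all rings by \v{S}aroch~\cite[Theorem 3.3]{Sa2}.

The proof in~\cite{BS} chooses a cardinal with $\lambda^{\aleph_0}=2^\lambda$
and glues presentations of $F$ along a tree to get a module with factor
$F^{(2^\lambda)}$. That module lies in $\D$ by a closure theorem of Herbera and
Trlifaj~\cite{HT}, and one concludes by comparing the cardinalities of a Hom
group and an Ext group. Tree modules were developed further
in~\cite{SlT,Sa1}, and the counting argument recurs in \cite[Lemma 4.1]{Sa1},
\cite[Lemma 3.2]{Sa2} and \cite[Theorem 2.6]{BT}. For abelian groups, Dugas,
Herden and Shelah~\cite{DHS} prove a stronger result by using a Black Box
prediction principle to build a non-split extension.

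Here we change the tree module so that it produces the splitting by itself.
The edges of the tree are labelled by \emph{pairs} of indices, and along each
branch the relations of $F$ hold up to \emph{differences} of two generators.
A homomorphism to a small module identifies two generators at every node, so it
kills all the differences along some branch, and there it defines a map on $F$.
No special cardinal, count of extensions or prediction principle is needed, and
one retraction takes the place of the closure theorem. The assertion on
precovers, for which~\cite{BS} appeals to~\cite{SarT}, comes out of the same
argument for all rings. The first assertion is proved from the definitions; the
other two use in addition only classical facts on flat modules.

What we claim is this simplification, not the statements. Telescoping relations
along the branches of a tree are taken from the works above. The reduction to
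the splitting of a map onto $F$ is \v{S}aroch's \cite[Lemma 3.2]{Sa2},
\cite[Theorem 4.2]{Sa1}, and the exhaustion of a tree module by direct summands
appears in \cite[Lemma 3.4]{Sa1}. Killing a difference of generators by the
pigeonhole principle is an old device in abelian group theory, and choosing a
branch step by step against a given map is also the idea behind Shelah's Easy
Black Box, see~\cite[\S3]{DHS}.

\section{Preliminaries}

Throughout, $R$ is an associative unital ring, and modules are right
$R$-modules unless we say otherwise. We write $M^{(S)}$ for the direct sum of
copies of $M$ indexed by a set $S$.

\begin{defn}
A module $M$ is \emph{Mittag-Leffler} if, for all families $(Q_k)$ of left
modules, the natural map
$\rho\colon M\otimes_R\prod_k Q_k\to\prod_k(M\otimes_R Q_k)$
has zero kernel. The class of flat Mittag-Leffler modules is denoted by $\D$.
\end{defn}

The three lemmas of this section are well known. Only the first is used in the
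construction.

\begin{lem}\label{lem:closure}
If every finite subset of $M$ lies in a direct summand of $M$ belonging to
$\D$, then $M\in\D$. The class $\D$ is closed under direct summands and direct
sums, and contains the projective modules.
\end{lem}

\begin{proof}
Membership in $\D$ means that certain natural maps $\theta_M$, each with a
domain of the form $M\otimes_R Q$, are injective: the maps $\rho$, and the maps
induced by inclusions $Q\subseteq Q'$ of left modules. All of them satisfy
$\theta_{N\oplus N'}=\theta_N\oplus\theta_{N'}$, which gives closure under
direct summands and finite direct sums. If $M$ is as in the statement, any
element of $M\otimes_R Q$ lies in $N\otimes_R Q$ for a summand $N\in\D$, and
there $\theta_M$ agrees with the injective map $\theta_N$. So $M\in\D$. This
applies to arbitrary direct sums of modules from $\D$, and clearly $R\in\D$.
\end{proof}

A module $C$ is \emph{cotorsion} if $\Ext^1_R(M,C)=0$ for all flat modules $M$.

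\begin{lem}\label{lem:cotorsion}
Let $R$ be countable. If $\Ext^1_R(F,C)=0$ whenever $F$ is the direct limit of
a countable chain of finitely generated free modules, then $C$ is cotorsion.
\end{lem}

\begin{proof}
Every countable flat module $F$ is such a limit. Indeed, by Lazard's
theorem~\cite{La}, $F$ is the limit of a direct system $(L_j)$ of finitely
generated free modules. These are countable, so there is a countable directed
set $J$ of indices such that the $L_j$ with $j\in J$ cover $F$, and each of
their elements which vanishes in $F$ already vanishes in some $L_k$ with
$k\in J$. Now take a cofinal chain in $J$.

An arbitrary flat module is the union of a continuous well-ordered chain of
submodules, starting at $0$, whose consecutive factors are countable and flat
\cite[Lemma 6.17]{GT}; one obtains it by repeatedly factoring out a countable
pure submodule. By Eklof's lemma \cite[Lemma 6.2]{GT}, $\Ext^1_R(-,C)$ vanishes
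on the union of such a chain if it vanishes on the factors.
\end{proof}

By Bass' Theorem P~\cite{Bass}, $R$ is right perfect if and only if all flat
modules are projective, if and only if $R$ has the descending chain condition
on principal left ideals.

\begin{lem}\label{lem:bass}
If $R$ is not right perfect, then some chain $R\to R\to R\to\cdots$ has a
direct limit $F$ which is not Mittag-Leffler.
\end{lem}

\begin{proof}
Choose $Rc_0\supsetneq Rc_1\supsetneq\cdots$, write $c_{n+1}=a_nc_n$, and let
the $n$th map of the chain be left multiplication by $a_n$. The elements $c_n$,
each taken in the $n$th term, have a common image $z\in F$, and $z\in Fc_n$ for
all $n$. So $\rho(z\otimes q)=0$ for $q=(1+Rc_n)_n\in Q=\prod_n R/Rc_n$. But
$z\otimes q\neq0$ in $F\otimes_RQ=\li(R\otimes_RQ)$: at stage $m$ it is
represented by $c_mq\in Q$, whose coordinate in $R/Rc_{m+1}$ is non-zero.
\end{proof}

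\section{Main result}

We now prove \cite[Theorem 6]{BS}, with part (2) in the stronger form of
\cite[Theorem 3.3]{Sa2}.

As usual, $\D^\perp$ consists of the modules $C$ with $\Ext^1_R(D,C)=0$ for all
$D\in\D$, and ${}^\perp(\D^\perp)$ of the modules $M$ with $\Ext^1_R(M,C)=0$
for all $C\in\D^\perp$. A \emph{$\D$-precover} of $M$ is a homomorphism
$X\to M$ with $X\in\D$ through which all homomorphisms from modules in $\D$ to
$M$ factor. We call $\D$ \emph{precovering} if every module has one.

\begin{thm}\label{thm:main}
Let $R$ be any ring and let $F$ be the direct limit of a chain
\[
F_0\overset{u_0}\la F_1\overset{u_1}\la F_2\overset{u_2}\la\cdots
\]
of modules from $\D$. Then $F\in{}^\perp(\D^\perp)$. Furthermore:
\begin{enumerate}
\item If $R$ is countable, then $\D^\perp$ is the class of cotorsion modules.
\item For $R$ of any cardinality, $\D$ is precovering if and only if $R$ is
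right perfect.
\end{enumerate}
\end{thm}

\begin{proof}
Everything will follow from one statement.

\medskip
\noindent\textbf{Claim.}
\emph{Let $p\colon X\to F$ be a homomorphism through which every homomorphism
$E\to F$ with $E\in\D$ factors. Then $p$ is a split epimorphism.}
\medskip

Choose a set $I$ with $\card{I}>\card{\Hom_R(F_n,X)}$ for all $n<\omega$, and
put
\[
A=\{(i,j)\in I\times I\mid i\neq j\}.
\]
We think of the sequences $t\in A^n$ as the nodes of a tree and of the
sequences $b\in A^\omega$ as its branches, and write
$b\rs n=(b(0),\dots,b(n-1))$. Let $E$ be the module generated by copies of the
modules $F_n$, with structure maps
\[
e_{t,i}\colon F_n\to E\quad(t\in A^n,\ i\in I),
\qquad
y_{b,n}\colon F_n\to E\quad(b\in A^\omega),
\]
subject to the following relations for all $b\in A^\omega$ and $n<\omega$:
\begin{equation}\label{rel}
y_{b,n}-y_{b,n+1}u_n=e_{b\rs n,\,i}-e_{b\rs n,\,j},
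\qquad\text{where }(i,j)=b(n).
\tag{$*$}
\end{equation}
Thus $E$ is a quotient of
$\bigoplus_n\bigl(F_n^{(A^n\times I)}\oplus F_n^{(A^\omega)}\bigr)$, and a
homomorphism out of $E$ is the same as a family of maps
satisfying~\eqref{rel}. We call $n$ the \emph{level} of the maps $e_{t,i}$ and
$y_{b,n}$ displayed above.

\begin{lem}\label{lem:E}
The module $E$ belongs to $\D$.
\end{lem}

\begin{proof}
Let $Z\subseteq E$ be finite. There are a finite set $S\subseteq A^\omega$ and
$m<\omega$ such that $Z$ lies in the sum of the images of the $e_{t,i}$ of
level $<m$ and of the $y_{b,n}$ with $b\in S$, $n\le m$. Increasing $m$, we may
assume that the nodes $b\rs m$, $b\in S$, are pairwise distinct. Let
\[
\nu\colon\ N=\Bigl(\bigoplus_{n<m}F_n^{(A^n\times I)}\Bigr)\oplus F_m^{(S)}
\la E
\]
have as components the $e_{t,i}$ of level $<m$ and the $y_{b,m}$, $b\in S$.
Using \eqref{rel} for $n=m-1,\dots,0$, we see that $Z\subseteq\Img\nu$. By
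Lemma~\ref{lem:closure} we have $N\in\D$, and it is enough to find a left
inverse $r\colon E\to N$ of $\nu$.

We prescribe the maps $\bar e_{t,i}=re_{t,i}$ and $\bar y_{b,n}=ry_{b,n}$. At
levels $<m$, let $\bar e_{t,i}$ be the inclusion of the summand of $N$ indexed
by $(t,i)$. For $b\in S$ with $b(m)=(i,j)$, let $\bar e_{b\rs m,\,i}$ be the
inclusion $\iota_b$ of the summand indexed by $b$. Let all other $\bar e_{t,i}$
be zero. For every $b\in A^\omega$, put $\bar y_{b,n}=0$ for $n>m$, and define
$\bar y_{b,m},\dots,\bar y_{b,0}$ in turn by~\eqref{rel}. The relations with
$n>m$ read $0=0$, so $r$ exists. If $b\in S$ and $b(m)=(i,j)$, then
$\bar e_{b\rs m,\,j}=0$, because $j\ne i$ and no other branch in $S$ passes
through $b\rs m$. Hence $\bar y_{b,m}=\iota_b$, and $r\nu=1_N$.
\end{proof}

Let $v_n\colon F_n\to F$ be the canonical maps. Since $v_n=v_{n+1}u_n$, there
is a homomorphism $\pi\colon E\to F$ with $\pi e_{t,i}=0$ and
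$\pi y_{b,n}=v_n$ for all indices. By Lemma~\ref{lem:E} and the hypothesis on
$p$, we have $\pi=pg$ for some $g\colon E\to X$.

Choose a branch $b$ recursively. Once $b\rs n$ is known, the maps
$ge_{b\rs n,\,i}\in\Hom_R(F_n,X)$, $i\in I$, cannot all be different, by the
choice of $I$. Pick $i\neq j$ with $ge_{b\rs n,\,i}=ge_{b\rs n,\,j}$ and put
$b(n)=(i,j)$. For this branch, \eqref{rel} gives
\[
gy_{b,n}=gy_{b,n+1}u_n\qquad\text{for all }n<\omega.
\]
So there is $s\colon F\to X$ with $sv_n=gy_{b,n}$. Then
$psv_n=\pi y_{b,n}=v_n$ for all $n$, that is, $ps=1_F$. This proves the Claim.

Now let $C\in\D^\perp$. In any exact sequence
$0\to C\to X\overset{p}\to F\to0$ the map $p$ satisfies the hypothesis of the
Claim, since $\Ext^1_R(-,C)$ vanishes on $\D$. The sequence therefore splits,
and $F\in{}^\perp(\D^\perp)$.

(1) Cotorsion modules lie in $\D^\perp$, as $\D$ consists of flat modules. The
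converse follows from what we have just proved and Lemma~\ref{lem:cotorsion}.

(2) If $R$ is right perfect, then $\D$ is the class of projective modules,
which is precovering. Otherwise take $F\notin\D$ as in Lemma~\ref{lem:bass}.
A $\D$-precover of $F$ would split by the Claim, giving $F\in\D$ by
Lemma~\ref{lem:closure}. So $F$ has no $\D$-precover.
\end{proof}

\begin{rem}
As in \cite[Remark 8]{BS}, one can read off a witness and its size. Let $R$ be
countable, let $C$ be a module which is not cotorsion, and put
$\kappa=\card{C}+\aleph_0$. Lemma~\ref{lem:cotorsion} gives a non-split
sequence $0\to C\to X\to\li F_n\to0$ with all $F_n$ finitely generated and
free. Then $\card{\Hom_R(F_n,X)}\le\kappa$, so we may take
$\card{I}=\kappa^+$. The map $\pi$ does not lift to $X$, and hence $E$ is a
flat Mittag-Leffler module with $\Ext^1_R(E,C)\neq0$ and
$\card{E}\le(\kappa^+)^{\aleph_0}\le2^\kappa$.
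\end{rem}

\end{document}
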